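\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{A Short Proof of Quantum Ergodicity for Mixed Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Galkowski's theorem on the equidistribution of Dirichlet eigenfunctions and quasimodes in an ergodic component $U$ of a billiard flow. By Bessel's inequality, most quasimodes have defect measures that give no mass to a prescribed null set. Birkhoff's theorem then identifies these measures on $U$. No Weyl law, Egorov theorem or parametrix is used. The original statement needs a correction at the boundary of $U$, as we show in the mushroom billiard. Its conclusion holds with full density on the interior of $U$, and with density $1-\e$ on all of $U$, for any Borel set $U$.
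\end{abstract}

\maketitle

\section{Introduction}

When a classical flow is ergodic, almost all eigenfunctions of its quantization equidistribute at high energy. This is the theorem of Shnirelman \cite{Sh}, Zelditch \cite{Ze} and Colin de Verdi\`ere \cite{CdV}. It was proved for billiards by G\'erard--Leichtnam \cite{GL} and Zelditch--Zworski \cite{ZZ}; see \cite{No} for a recent account.

For flows with both chaotic and regular regions, Percival \cite{Pe} conjectured that the eigenfunctions divide between the regions and spread uniformly over the chaotic one. Galkowski \cite{Ga} addressed the second assertion, for Schr\"odinger operators on manifolds with piecewise smooth boundary and for almost orthogonal quasimodes. Rivi\`ere \cite{Ri} obtained a related theorem for the Laplacian on closed manifolds. Gomes \cite{Go} later used \cite{Ga} to prove Percival's conjecture for almost every member of a family of mushroom billiards. This note gives a simpler proof of the main theorem of \cite{Ga}, in a corrected form.

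We keep the setting of \cite{Ga}. Let $(M,g)$ be a compact Riemannian manifold of dimension $d$ with piecewise smooth boundary and interior $M^o$, contained in a boundaryless manifold $\widetilde M$ of the same dimension. Let $V$ be smooth and real, and let $P=-h^2\Delta+V$ with domain $\{u\in H^1_0(M):\Delta u\in L^2\}$. Put $p=|\xi|_g^2+V$, fix $a<b$, and write
$$\Sigma=T^*M\cap p^{-1}([a,b]),\qquad \Sigma_E=T^*M\cap p^{-1}(E).$$
We assume that $dp\neq0$ on $\Sigma$. The symplectic volume $d\rho$ then factors as $d\mu_E\,dE$, where $\mu_E$ is the Liouville measure on $\Sigma_E$. The points over $\partial M$ form a $\mu_E$-null set.

The broken flow $\varphi_t$ follows $H_p$ and reflects when it meets a smooth point of $\partial M$ transversally. At such a point we identify the incoming and outgoing covectors. Let $\cR\subset\Sigma$ be the Borel set of points whose trajectory exists for all time and meets $\partial M$ only in this way, at a discrete set of times. Thus $\varphi_t$ is a continuous flow on $\cR$. We consider a Borel set $U\subset\Sigma$ such that, for every $E\in[a,b]$,
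\begin{equation}\label{e:U}
\mu_E(U)>0,\qquad \mu_E(U\setminus\cR)=0,\qquad \mu_E|_U\text{ is invariant and ergodic for }\varphi_t.
\end{equation}
The hypotheses of \cite[Theorem 2]{Ga} are \eqref{e:U} together with a transversality condition on $V$ and the condition $\mu_E(\overline U\setminus U)=0$. We need neither of these two conditions.

\begin{defin}\label{d:quasi}
A positive density set of quasimodes consists, for each small $h$, of finitely many pairs $(\psi_j,E_j)$, $j\in J(h)$, with $\psi_j$ in the domain of $P$ and $E_j\in[a,b]$, such that $|J(h)|\geq ch^{-d}$ for some $c>0$ and, uniformly in $j\neq k$,
$$\|\psi_j\|=1,\qquad \|(P-E_j)\psi_j\|=o(h),\qquad |\la\psi_j,\psi_k\ra|=O(h^d).$$
\end{defin}

This is weaker than the definition in \cite{Ga}, where the two errors are $o(h^{2d+1})$ and $o(h^{2d})$. We extend $\psi_j$ by zero to $\widetilde M$. A \emph{defect measure} of a family $\Lambda(h)\subset J(h)$ is a measure $\mu$ such that
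$$\la\Op_h(f)\psi_j,\psi_j\ra\to\int f\,d\mu,\qquad f\in C_c^\infty(T^*\widetilde M),$$
along some sequence $h\to0$, $j\in\Lambda(h)$. The defect measures of \cite{Ga} are the restrictions of these to $T^*M^o$.

Let $\cG$ be the set of probability measures $\mu$ for which there are $E\in[a,b]$ and $c\geq0$ with
\begin{equation}\label{e:good}
\operatorname{supp}\mu\subset\Sigma_E,\qquad \mu|_U=c\,\mu_E|_U.
\end{equation}
Let $U^o$ be the interior of $U\cap T^*M^o$ relative to $\Sigma$.

\begin{theorem}\label{t:main}
Assume \eqref{e:U}, and let $(\psi_j,E_j)$, $j\in J(h)$, be a positive density set of quasimodes.
\begin{enumerate}
\item[(a)] For every $\e>0$ there is a family $\Lambda_\e(h)\subset J(h)$ with $|\Lambda_\e(h)|\geq(1-\e)|J(h)|$ whose defect measures all lie in $\cG$.
\item[(b)] There is a family $\Lambda(h)\subset J(h)$ with $|\Lambda(h)|/|J(h)|\to1$ whose defect measures all lie in the weak closure of $\cG$. For each such measure $\mu$ there are $E\in[a,b]$ and $c\geq 0$ with
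$$\operatorname{supp}\mu\subset\Sigma_E,\qquad \mu|_{U^o}=c\,\mu_E|_{U^o}.$$
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem 2 of \cite{Ga} asserts \eqref{e:good} for a family of full density. For open $U$ this is part (b). Under the hypotheses of \cite{Ga} we may also replace $U$ by $\overline U$, so (b) gives the full assertion whenever $U$ lies in the interior of $\overline U$.
\item For closed $U$, a case explicitly allowed in \cite{Ga}, that assertion is false in general (Theorem \ref{t:example} below). We therefore cannot prove it as printed. Parts (a) and (b) each keep one of its two features, the whole of $U$ and full density. Part (a) covers closed sets with boundary of positive measure.
\item If $U=\Sigma$, then $\cG$ consists of the normalized Liouville measures and is weakly closed. In this case (b) is \cite[Theorem 1]{Ga}.
\end{enumerate}

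The same argument gives the homogeneous version, which corresponds to \cite[Theorem 4]{Ga}. Here $V=0$, and $\mu_L$ is the Liouville measure on $S^*M$.

\begin{theorem}\label{t:hom}
Let $U\subset S^*M$ be a Borel set satisfying \eqref{e:U} with $E=1$. Let $1\leq\lambda_1\leq\lambda_2\leq\cdots\to\infty$ satisfy $|\{j:\lambda_j\leq\lambda\}|\geq c\lambda^d$ for large $\lambda$. Let $\psi_j$ be unit vectors in the domain of the Dirichlet Laplacian with
$$\|(\Delta+\lambda_j^2)\psi_j\|=o(\lambda_j),\qquad |\la\psi_j,\psi_k\ra|\leq C\lambda_j^{-d}\quad(j<k).$$
For every $\e>0$ there is a subsequence of lower density at least $1-\e$ whose defect measures on $S^*M$ are multiples of $\mu_L$ on $U$. There is also a subsequence of full density whose defect measures are multiples of $\mu_L$ on the interior of $U\cap S^*M^o$.
\end{theorem}

The next statement shows that the two parts of Theorem \ref{t:main} cannot be merged.

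\begin{theorem}\label{t:example}
In a mushroom billiard there are a closed set $U$ and a positive density set of quasimodes, satisfying all hypotheses of \cite[Theorem 2]{Ga}, such that every family of full density has a defect measure that is a probability measure carried by a Liouville null subset of $U\cap T^*M^o$.
\end{theorem}

The proof in \cite{Ga} completes the quasimodes to an approximate eigenbasis, using gaps in the spectrum, and compares Hilbert--Schmidt norms in the two bases. It then runs the variance argument of \cite{ZZ,DZ}, which needs a local Weyl law and an Egorov theorem for the reflected propagator. The proof in \cite{Ri} has no boundary to treat, and also rests on Egorov's theorem and the local Weyl law. We estimate no variance. Instead we remove one null set, consisting of the points over $\partial M$ and the points of $U$ at which Birkhoff's theorem fails (Lemma \ref{l:null}). This handles corners, glancing rays and the dependence on $E$ together. The equation is then needed only for the invariance of defect measures (Lemma \ref{l:inv}).

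Most ingredients are classical. Positive phase space measures enter quantum ergodicity in \cite{CdV}, and Birkhoff generic points are used for mixed systems in \cite{Ri}. Applying Bessel's inequality to Dirichlet eigenfunctions extended by zero is the device of Li--Yau \cite{LY}. The resulting bound is a pointwise relative of \cite[Lemma 2.2]{DZ}. Lemma \ref{l:inv} is the easy part of the propagation theorem of \cite{GL}, and we prove it in the form needed here. Our contribution is the reduction of the theorem to Lemma \ref{l:null}, together with the correction above.

Sections \ref{s:measures} and \ref{s:proof} contain the proof of Theorem \ref{t:main}. Theorem \ref{t:hom} is deduced in Section \ref{s:hom}, and the example is in Section \ref{s:example}.

\section{Defect Measures for Quasimodes}\label{s:measures}

We use the basic symbol calculus of \cite[Chapters 4 and 14]{Zw}. Cover $M$ by finitely many charts of $\widetilde M$, each identified with $\re^d$. Choose smooth cutoffs $0\leq\chi_l\leq1$, compactly supported in these charts, with $\sum\chi_l^2=1$ on $M$. For $\rho=(x,\xi)$ over the $l$th chart, define the wave packet
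$$e_{l,\rho}(z)=(\pi h)^{-d/4}\chi_l(z)(\det g(z))^{-1/4}e^{(i(z-x)\cdot\xi-|z-x|^2/2)/h},$$
and put $e_{l,\rho}=0$ for other $\rho$. Then $\|e_{l,\rho}\|\leq1$. The Husimi measure of $\psi_j$ is
$$\omega_j=(2\pi h)^{-d}\sum_l|\la\psi_j,e_{l,\rho}\ra|^2\,d\rho.$$
It is a probability measure by Plancherel's theorem, and
$$\int f\,d\omega_j=\la\Op_h(f)\psi_j,\psi_j\ra+o(1),\qquad f\in C_c^\infty(T^*\widetilde M)$$
(see \cite{LP} or \cite[Chapter 13]{Zw}).

Since $\psi_j\in H^1_0(M)$, its extension by zero lies in $H^1$, and
\begin{equation}\label{e:H1}
\|h\nabla\psi_j\|^2=\la(P-V)\psi_j,\psi_j\ra=O(1).
\end{equation}
So no mass escapes to $\xi=\infty$. Every sequence $\omega_j$ with $h\to0$ has a subsequence converging weakly to a probability measure over $M$, and these limits are exactly the defect measures.

\begin{lemma}\label{l:null}
Let $N\subset T^*\widetilde M$ be a Borel set of volume zero, and let $\e>0$. There is a family $\Lambda_\e(h)\subset J(h)$ with $|\Lambda_\e(h)|\geq(1-\e)|J(h)|$ whose defect measures all satisfy $\mu(N)=0$.
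\end{lemma}

\begin{proof}
For $I\subset J(h)$, the Gram matrix of $(\psi_j)_{j\in I}$ has norm at most $1+Ch^d|I|$, by summing its rows. This gives the Bessel inequality $\sum_{j\in I}|\la\psi_j,e\ra|^2\leq(1+Ch^d|I|)\|e\|^2$. Taking $e=e_{l,\rho}$, we get
\begin{equation}\label{e:bessel}
\sum_{j\in I}\omega_j\leq C(h^{-d}+|I|)\,d\rho,\qquad\text{and so}\qquad \sum_{j\in J(h)}\omega_j\leq C_0|J(h)|\,d\rho.
\end{equation}
Choose open sets $O_k\supset N$ of volume at most $2^{-k}$, and let $F=\sum_{k\geq1}1_{O_k}$. Then $F$ is lower semicontinuous, $\int F\,d\rho\leq1$, and $F=\infty$ on $N$. Put
$$\Lambda_\e(h)=\Big\{j\in J(h):\int F\,d\omega_j\leq C_0/\e\Big\}.$$
By \eqref{e:bessel} and Markov's inequality, this omits at most $\e|J(h)|$ indices. By lower semicontinuity, every defect measure of $\Lambda_\e(h)$ has $\int F\,d\mu\leq C_0/\e$. Hence $\mu(N)=0$.
\end{proof}

\begin{lemma}\label{l:inv}
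Let $\mu$ be a defect measure with no mass over $\partial M$. Then $\mu$ is supported in $\Sigma_E$ for some $E\in[a,b]$, and $\mu|_\cR$ is invariant under $\varphi_t$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $E_j\to E$. For $f\in C_c^\infty(T^*M^o)$, quantized with kernel compactly supported in $M^o\times M^o$, we have
$$\int f\,(p-E)\,d\mu=\lim\la\Op_h(f)(P-E_j)\psi_j,\psi_j\ra=0.$$
This proves the first claim. If $B$ is uniformly bounded on $L^2$ and preserves the domain of $P$, then self-adjointness gives
\begin{equation}\label{e:comm}
\la\tfrac ih[P,B]\psi_j,\psi_j\ra=\tfrac ih\la B\psi_j,(P-E_j)\psi_j\ra-\tfrac ih\la B(P-E_j)\psi_j,\psi_j\ra\to0.
\end{equation}
With $B=\Op_h(f)$, we obtain
\begin{equation}\label{e:Hp}
\int H_pf\,d\mu=0.
\end{equation}

We claim that \eqref{e:Hp} also holds for tangential symbols. Near a smooth boundary point, take normal coordinates $x=(r,y)$ with $M=\{r\geq0\}$ and dual variables $\xi=(\tau,\eta)$, so that $p=\tau^2+q(r,y,\eta)$. Let $f=f(r,y,\eta)$ be smooth and compactly supported. Put $B=\chi f(r,y,hD_y)\chi$, where $\chi$ is a cutoff in the chart equal to $1$ near the $x$-support of $f$. Then
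$$A:=\tfrac ih[P,B]=B_1hD_r+B_0,$$
where $B_1$ and $B_0$ are uniformly bounded tangential operators with principal symbols $2\partial_rf$ and $\{q,f\}$. Thus $A$ has principal symbol $H_pf$. As $B$ acts at fixed $r$, it preserves $H^1_0(M)$. The formula for $A$ then shows that $B$ preserves the domain of $P$, so \eqref{e:comm} applies.

Because $A$ contains only one $r$-derivative, it commutes with extension by zero on $H^1_0(M)$, and $\|A\psi_j\|=O(1)$ by \eqref{e:H1}. Take $\phi\in C_c^\infty(\re^d)$ equal to $1$ near $0$. Inserting $\phi(hD/R)$ in front of $A$ changes $\la A\psi_j,\psi_j\ra$ by $O(1/R)$, again by \eqref{e:H1}. Letting $h\to0$ gives $\int\phi(\xi/R)H_pf\,d\mu=O(1/R)$. Since $\mu$ has compact support, the claim follows on letting $R\to\infty$.

Now use flow box coordinates $(s,z)$ on $\Sigma_E$, in which $H_p=\partial_s$. Near an interior point, \eqref{e:Hp} says that $\mu=ds\otimes\nu$ for some measure $\nu$ in $z$. Near a transversal reflection, let $s$ be the time since the reflection, and let $z=(y,\eta)$ be the point of $T^*\partial M$ at which it occurs. Then $\mu=ds\otimes\nu_\pm$ on $\pm s>0$, and $\mu$ has no mass on $s=0$. On $\Sigma_E$, the variables $(r,y,\eta)$ determine $\tau$ up to sign. So a tangential symbol $f$ with small support restricts to a function compactly supported in the box, with the same value $f|_{r=0}(z)$ on both sides of $s=0$. Integrating in $s$ turns \eqref{e:Hp} into
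$$\int f|_{r=0}\,d\nu_-=\int f|_{r=0}\,d\nu_+.$$
Hence $\nu_+=\nu_-$, after shrinking the box, and again $\mu=ds\otimes\nu$.

Finally, fix $t$ and $\rho\in\cR\cap\Sigma_E$. Finitely many such boxes cover the trajectory from $\rho$ to $\varphi_t(\rho)$. Therefore $\mu(\varphi_t(S))=\mu(S)$ for all Borel sets $S\subset\cR$ in a small neighborhood of $\rho$. Countably many of these neighborhoods cover $\cR\cap\Sigma_E$, which proves the invariance.
\end{proof}

\section{Equidistribution on Ergodic Subsets}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Let $m_E=\mu_E|_U/\mu_E(U)$. Let $G$ be the set of $\rho\in\cR$ such that
$$\frac1T\int_0^Tf(\varphi_t(\rho))\,dt\to\int f\,dm_{p(\rho)}\quad\text{as }T\to\infty,\text{ for all }f\in C_c(T^*M^o).$$
The set $G$ is invariant. It suffices to test a countable dense set of $f$, so $G$ is Borel, and Birkhoff's theorem gives $\mu_E(U\setminus G)=0$ for every $E$. Hence
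$$N=(U\setminus G)\cup\{(x,\xi):x\in\partial M\}$$
has volume zero. Take $\Lambda_\e(h)$ from Lemma \ref{l:null}, and let $\mu$ be one of its defect measures.

By Lemma \ref{l:inv}, $\mu$ is supported in some $\Sigma_E$ and $\mu|_G$ is invariant. For $f\in C_c(T^*M^o)$, dominated convergence gives
$$\int_Gf\,d\mu=\int_G\frac1T\int_0^Tf\circ\varphi_t\,dt\,d\mu\longrightarrow\mu(G)\int f\,dm_E.$$
Neither measure has mass over $\partial M$, so $\mu|_G=\mu(G)m_E$. Restricting to $U$ and using $\mu(U\setminus G)=0$, we get $\mu|_U=\mu(G)m_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Fix a metric for weak convergence of probability measures. By (a) and compactness, for each $k\geq2$,
$$\max_{j\in\Lambda_{1/k}(h)}\dist(\omega_j,\cG)\to0\quad\text{as }h\to0.$$
Let $k=k(h)\to\infty$ so slowly that this remains true, and put $\Lambda(h)=\Lambda_{1/k(h)}(h)$. This family has full density, and each of its defect measures $\mu$ is a weak limit of measures $\mu^{(n)}\in\cG$.

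Let $E^{(n)}$ and $c_n$ be the constants in \eqref{e:good} for $\mu^{(n)}$. We may assume that $E^{(n)}\to E$, so $\mu$ is supported in $\Sigma_E$. Write $U^o=\Sigma\cap O$ with $O\subset T^*M^o$ open. If $O$ misses $\Sigma_E$, there is nothing left to prove. Otherwise, for $f\in C_c(O)$,
$$c_n\int f\,d\mu_{E^{(n)}}=\int f\,d\mu^{(n)}\to\int f\,d\mu,\qquad \int f\,d\mu_{E^{(n)}}\to\int f\,d\mu_E.$$
One choice of $f$ with $\int f\,d\mu_E>0$ shows that $c_n$ has a finite limit $c$. Then $\mu=c\mu_E$ on $O$.
\end{proof}

\section{The Homogeneous Case}\label{s:hom}

\begin{proof}[Proof of Theorem \ref{t:hom}]
Take $[a,b]=[1,4]$, and replace $U$ by $\{(x,\xi)\in\Sigma:(x,\xi/|\xi|)\in U\}$. For $2^m\leq\lambda_j<2^{m+1}$, define $\omega_j$ using $h=2^{-m}$, and put $E_j=h^2\lambda_j^2$. Then $\|(P-E_j)\psi_j\|=o(h)$, and the inner products within each dyadic block are $O(h^d)$. Summing the first inequality of \eqref{e:bessel} over the blocks gives
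$$\sum_{j\leq n}\omega_j\leq C(\lambda_n^d+n)\,d\rho\leq C_0n\,d\rho.$$
With $F$ as before, the set $\{j:\int F\,d\omega_j\leq C_0/\e\}$ therefore has lower density at least $1-\e$. Along it, all limits of $\omega_j$ lie in $\cG$, by the proof of Theorem \ref{t:main}(a).

As $\e$ is arbitrary, $\{j:\dist(\omega_j,\cG)>\delta\}$ has density zero for each $\delta>0$. So $\dist(\omega_j,\cG)\to0$ along a subsequence of full density, and the proof of Theorem \ref{t:main}(b) applies to its limits. In both cases the limits are probability measures on some $\Sigma_E$ with $E\geq1$. The defect measures on $S^*M$ are their images under $\xi\mapsto\xi/|\xi|$, and this map sends $\mu_E$ to a multiple of $\mu_L$.
\end{proof}

\section{An example}\label{s:example}

This section is not used above. It proves Theorem \ref{t:example} by means of quasimodes in the regular region that approach the boundary of $U$. These are the truncated half-disk eigenfunctions of \cite[Section 5]{Ga} and \cite[Section 2]{Go}.

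Fix $0<w<w'<1$. Let $M$ be the union of the hat $D=\{|x|\leq1,\ x_2\geq0\}$ and the stem $[-w,w]\times[-1,0]$. Take $V=0$ and $[a,b]=[1,4]$, and write $\ell=x_1\xi_2-x_2\xi_1$. The set
$$U=\Sigma\setminus\{x\in D,\ |\ell|>w|\xi|\}$$
is closed and invariant, and the flow is ergodic on each $U\cap\Sigma_E$ by Bunimovich's theorem \cite{Bu}. It contains the Liouville null set $Z=\Sigma\cap\{x\in D,\ |\ell|=w|\xi|\}$.

\begin{proof}[Proof of Theorem \ref{t:example}]
In polar coordinates, the normalized Dirichlet eigenfunctions of $D$ are
$$u=\sqrt{2/(\pi r)}\;v(r)\sin n\theta,\qquad v(r)=\sqrt{2r}\,J_n(\alpha r)/|J_n'(\alpha)|,$$
where $n\geq1$ and $\alpha$ is a positive zero of the Bessel function $J_n$. Here
$$\int_0^1v^2\,dr=1,\qquad v''+Kv=0,\qquad K=\alpha^2-(n^2-\tfrac14)r^{-2}.$$
For small $\delta>0$, keep the pairs $(n,\alpha)$ with $1\leq h\alpha\leq2$ and $w+\delta\leq n/\alpha\leq w'$.

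On $r\leq w+3\delta/4$ we have $K\leq-c_\delta h^{-2}$, so $v$ is increasing and convex there. Comparison with a hyperbolic cosine shows that $v$ and $v'$ are exponentially small in $1/h$ on $r\leq w+\delta/2$. Let $\chi(r)$ vanish for $r\leq w+\delta/4$ and equal $1$ for $r\geq w+\delta/2$. Put $\psi=\chi u/\|\chi u\|$, extended by zero to the stem. If $\delta=\delta(h)\to0$ slowly enough, then
$$\|\psi-u\|+\|(P-h^2\alpha^2)\psi\|\leq h^6.$$
The $u$ are orthonormal, so the $\psi$ satisfy the error bounds required in \cite{Ga}.

By Sturm comparison, the gaps between zeros of $J_n$ exceed $\pi$, and beyond $n/w'$ every interval of length $\pi/\sqrt{1-w'^2}$ contains a zero. Hence there are $O(h^{-2})$ pairs in all, and for each $s>w$ at least $c_sh^{-2}$ of them have $n/\alpha\leq s$. The set of quasimodes thus has positive density, and any family of full density contains a sequence with $h\to0$ and $n/\alpha\to w$. Pass to a subsequence with $h^2\alpha^2\to E$ and with a defect measure $\mu$.

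The function $v'^2+Kv^2$ has derivative $K'v^2\geq0$ and equals $2\alpha^2$ at $r=1$. So $v^2\leq2/(1-w'^2/r^2)$ for $r>w'$. Also $|u|^2dx\leq\frac2\pi v^2\,dr\,d\theta$. The projection of $\mu$ to $M$ is therefore bounded by $\sigma(dr)\,d\theta$, for a finite measure $\sigma$ on $[w,1]$ with no atom at $1$. It gives no mass to the arc $r=1$ or to any straight line. Thus $\mu$ is a probability measure over the interior of $D$. There the equations
$$-h^2\Delta u=h^2\alpha^2u,\qquad (hD_\theta)^2u=h^2n^2u$$
force $|\xi|^2=E$ and $\ell^2=w^2E$ on its support. Hence $\mu(Z)=1$.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The example survives if one deletes from $U$ the trajectories that are not defined for all time. Those in $Z$ lie over countably many lines, which carry no mass.
\item The step of \cite[Section 3]{Ga} that fails is the definition of the exceptional set as an intersection $\bigcap_m\Gamma(h,\e_m)$. A quasimode outside this set satisfies the required estimate for some $m$, while the passage to the limit needs it for all large $m$.
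\end{enumerate}

\end{document}
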